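# A short derivation of the Poisson limit experiment for nearly unstable INAR(1) models

Claude

*Autonomous unpublished manuscript*

This paper revisits the non-negative integer-valued AR(1) model with autoregression parameter $1-h/n^2$. Drost, Van den Akker and Werker (2009) showed that its limit experiment is Poissonian. We give a short, self-contained proof by comparing the model, in total variation, with a model that has independent increments and an exactly Poisson sufficient statistic. The same comparison yields a rate of convergence in Le Cam's distance and extends the theorem to every immigration distribution with a finite positive mean.

*Keywords:* Hellinger affinity; integer-valued time series; near unit root; Poisson limit experiment; total variation

## 1. Introduction

The INAR(1) process, due to McKenzie (1985) and Al-Osh and Alzaid (1987), is a standard model for time series of counts. Near the unit root, Ispány, Pap and van Zuijlen (2003) studied its least squares estimator, and Györfi et al. (2007) found a Poisson limit law for the state of a time-inhomogeneous version. Barreto-Souza and Chan (2024) and Anne et al. (2026) treat other nearly unstable count models. The limit experiment of the INAR(1) model at the unit root was determined by Drost, Van den Akker and Werker (2009), referred to below as DVW.

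This paper gives a new proof of the main result of DVW, their Theorem 3.1. The original proof, which is the only earlier one we know, expands the log-likelihood ratio. Three lemmas deal with the remainder, the non-negative increments and the negative increments. They are supported by two preliminary propositions and by a Poisson limit theorem for dependent indicators. Our proof needs neither the expansion nor that limit theorem. Apart from three textbook inequalities, it rests on one first-moment bound and one estimate of a Hellinger affinity.

The process is given by $X_0=0$ and

$$
\Delta X_t=X_t-X_{t-1}=\varepsilon_t-D_t,\qquad t\ge1. \tag{1}
$$

Given the past, the number of immigrants $\varepsilon_t$ and the number of deaths $D_t$ are independent. The former has a fixed distribution $G$ on $\mathbb Z_+=\{0,1,\dots\}$, with mass function $g$ and mean $\mu$. The latter is $\mathrm{Binomial}(X_{t-1},1-\theta)$. Only $X_0,\dots,X_n$ are observed, which amounts to observing the increments.

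For $h\ge0$ and $n^2\ge h$, let $P_h^{(n)}$ be the law of $(\Delta X_1,\dots,\Delta X_n)$ on $\mathbb Z^n$ when $\theta=1-h/n^2$. The experiments $\mathcal E_n(G)=(P^{(n)}_h\mid h\ge0)$ converge to an experiment $(Q_h\mid h\ge0)$ if, for every $h_0\ge0$ and every finite $I\subset[0,\infty)$,

$$
\left(\frac{\mathrm dP^{(n)}_h}{\mathrm dP^{(n)}_{h_0}}\right)_{h\in I}\xrightarrow{d}\left(\frac{\mathrm dQ_h}{\mathrm dQ_{h_0}}(Z)\right)_{h\in I}\qquad\text{under }P^{(n)}_{h_0}, \tag{2}
$$

where $Z\sim Q_{h_0}$. A likelihood ratio always means the density of the absolutely continuous part. DVW proved (2) with $Q_h=\mathrm{Poisson}(hg(0)\mu/2)$.

Our argument has two steps. At time $t$ the population size is close to $\mu t$, so we first replace the deaths by independent Poisson variables with means close to $h\mu t/n^2$. A single death produces a downward movement only if no immigrant arrives, which happens with probability $g(0)$. The other deaths perturb the law of an increment by $O(1/n)$ *within the support of $G$*. Such a perturbation costs only $O(1/n^2)$ in Hellinger affinity, so in the second step we discard these deaths. The model that remains is equivalent to the Poisson experiment for every $n$.

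Several ingredients have earlier sources. DVW identified the downward movements as approximately sufficient and isolated the transitions with at most one death. They also warned that the binomial-to-Poisson approximation does not itself give the theorem; here it gives only the first step. Replacing an autoregressive experiment by one with independent observations is familiar from Grama and Neumann (2006). Our second step is a sparse mixture calculation. In that literature it is standard to use the Hellinger distance and to separate the singular part of the contamination; see Cai and Wu (2012, Sections 2.2 and 3.3) and, for Hellinger methods, Ditzhaus and Janssen (2017). What we add is the choice of comparison model and the resulting proof.

Section 2 carries out the first step. Section 3 states the theorem and completes its proof. Section 4 gives two further consequences of the argument. The textbook inequalities are proved in Appendix A, and the two estimates in Appendix B.

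## 2. Preliminaries

This section replaces the deaths by independent variables. We set $g(d)=0$ for $d<0$ and write $\sigma^2$ for the variance of $G$. Distributions on a countable set are identified with their mass functions. The total variation distance and the Hellinger affinity are

$$
\|P-Q\|=\frac12\sum_x|P(x)-Q(x)|,\qquad A(P,Q)=\sum_x\sqrt{P(x)Q(x)}.
$$

Put $m_t=h\mu(t-\tfrac12)/n^2$ for $t=1,\dots,n$, so that

$$
\sum_{t=1}^n m_t=\frac{h\mu}2,\qquad \max_{t\le n}m_t\le\frac{h\mu}n. \tag{3}
$$

For $m\ge0$, let $f_m$ be the law of $\varepsilon-Y$, where $\varepsilon\sim G$ and $Y\sim\mathrm{Poisson}(m)$ are independent. Keeping only the contributions of $Y=0$ and $Y=1$ gives

$$
f_m(d)\ge e^{-m}\bigl(g(d)+m\,g(d+1)\bigr),\qquad d\in\mathbb Z. \tag{4}
$$

Define $F_h^{(n)}=f_{m_1}\otimes\dots\otimes f_{m_n}$. Finally, let $S_t=\varepsilon_1+\dots+\varepsilon_t$ and $\delta_n=\max_{t\le n}\mathbb E|S_t-\mu t|$, and note that $\delta_n\le\sigma\sqrt n$.

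**Proposition 2.1.** *If $\mu<\infty$ and $0\le h\le n^2$, then*

$$
\|P_h^{(n)}-F_h^{(n)}\|\le\frac hn\bigl(\delta_n+\mu(1+h)\bigr).
$$

The proof is in Appendix B.

## 3. The limit experiment: comparison with an exactly Poisson model

We work under the hypothesis used by DVW.

**Assumption 3.1.** *Either $G$ has support $\{0,\dots,M\}$ for an integer $M\ge1$, or $G$ has support $\mathbb Z_+$, has finite variance, and satisfies $g(k+1)\le g(k)$ for all large $k$.*

In both cases $g(0)>0$, $\mu>0$ and $\sigma<\infty$. Moreover, the function $\rho(k)=g(k+1)/g(k)$, defined on the support of $G$, is bounded and satisfies

$$
\mathbb E\rho(\varepsilon)=\sum_{k\ge0}g(k+1)=1-g(0). \tag{5}
$$

Put $\lambda=g(0)\mu/2$ and $Q_h=\mathrm{Poisson}(h\lambda)$. With the convention $0^0=1$, the likelihood ratios of this family are

$$
\ell_{h,h_0}(k)=\frac{\mathrm dQ_h}{\mathrm dQ_{h_0}}(k)=
\begin{cases}
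e^{-(h-h_0)\lambda}(h/h_0)^k,&h_0>0,\\
e^{-h\lambda}\,1\{k=0\},&h_0=0.
\end{cases}
$$

Let $Z_n=\sum_{t=1}^n\max(-\Delta X_t,0)$ be the total size of the downward movements.

**Theorem 3.1.** *Let Assumption 3.1 hold and let $h,h_0\ge0$. Under $P^{(n)}_{h_0}$,*

$$
Z_n\xrightarrow{d}Q_{h_0}\qquad\text{and}\qquad\frac{\mathrm dP^{(n)}_h}{\mathrm dP^{(n)}_{h_0}}-\ell_{h,h_0}(Z_n)\xrightarrow{p}0. \tag{6}
$$

*In particular, (2) holds for every $h_0\ge0$ and every finite $I$, so the limit experiment of $\mathcal E_n(G)$ is $(\mathrm{Poisson}(hg(0)\mu/2)\mid h\ge0)$.*

**Proof.** Write $\gamma=g(0)$. For $m\ge0$, draw $Y\sim\mathrm{Poisson}(\gamma m)$. Return $-Y$ if $Y\ge1$, and return an independent draw from $G$ otherwise. The result has law

$$
r_m(d)=e^{-\gamma m}g(d)\quad(d\ge0),\qquad r_m(-k)=e^{-\gamma m}\frac{(\gamma m)^k}{k!}\quad(k\ge1).
$$

The comparison model is $R_h^{(n)}=r_{m_1}\otimes\dots\otimes r_{m_n}$. Under $R_h^{(n)}$, the statistic $Z_n$ is a sum of independent Poisson variables, and by (3) its law is exactly $Q_h$. Since every $m_t$ is proportional to $h$, we also have

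$$
R_h^{(n)}(x)=e^{-h\lambda}\,h^{Z_n(x)}\,w_n(x),\qquad x\in\mathbb Z^n, \tag{7}
$$

where $w_n$ does not depend on $h$.

The following lemma, proved in Appendix B, shows that $r_m$ is close to $f_m$.

**Lemma 3.1.** *Under Assumption 3.1, $1-A(f_m,r_m)\le cm^2$ for all $m\ge0$, where $c=1+\mathbb E\rho(\varepsilon)^2/8$.*

Together with Lemma A.3 and (3), it gives

$$
\|F^{(n)}_h-R^{(n)}_h\|^2\le2c\sum_{t=1}^nm_t^2\le\frac{ch^2\mu^2}n.
$$

By Proposition 2.1 and the triangle inequality,

$$
\eta_n(h):=\|P_h^{(n)}-R_h^{(n)}\|\le\frac{(\sigma+\mu\sqrt c)\,h}{\sqrt n}+\frac{\mu h(1+h)}n\longrightarrow0. \tag{8}
$$

Taking $h=h_0$ proves the first part of (6).

For the second part, fix $k$ with $Q_{h_0}(k)>0$ and abbreviate $\ell=\ell_{h,h_0}(k)$. If $h_0=0$, this means $k=0$. By (7), $R_h^{(n)}=\ell R_{h_0}^{(n)}$ on the set $\{Z_n=k\}$. Hence, with the expectation taken under $P^{(n)}_{h_0}$,

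$$
\begin{aligned}
\mathbb E\left[\,\left|\frac{\mathrm dP^{(n)}_h}{\mathrm dP^{(n)}_{h_0}}-\ell\right|1\{Z_n=k\}\right]
&\le\sum_{x:\,Z_n(x)=k}\bigl|P^{(n)}_h(x)-\ell P^{(n)}_{h_0}(x)\bigr|\\
&\le2\eta_n(h)+2\ell\,\eta_n(h_0)\longrightarrow0.
\end{aligned}
$$

Finitely many such $k$ carry all but an arbitrarily small part of $Q_{h_0}$, the limit law of $Z_n$. Markov's inequality therefore gives the second part of (6). Finally, (6) approximates every coordinate in (2) by a fixed function of the same integer-valued statistic $Z_n$, and the joint convergence follows. □

**Remark 1.** DVW work with the number of downward movements, $N_n=\sum_{t=1}^n1\{\Delta X_t<0\}$. It differs from $Z_n$ only if some increment is at most $-2$. Since $r_m$ gives such an increment probability at most $m^2$,

$$
P_h^{(n)}\{N_n\ne Z_n\}\le\eta_n(h)+\sum_{t=1}^nm_t^2\longrightarrow0.
$$

Thus (6) also holds with $N_n$ in place of $Z_n$. Under Assumption 3.1, their Poisson law for $N_n$ (Theorem 2.1 in DVW) is therefore a consequence of the proof.

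## 4. Applications

This section draws two further conclusions from the comparison. Section 4.1 quantifies the convergence, and Section 4.2 removes the restrictions on the shape of $G$. Neither is needed for Theorem 3.1.

### 4.1. A rate of convergence in Le Cam's distance

Two experiments with a common parameter set are within Le Cam distance $\eta$ if each can be mapped by a Markov kernel to within $\eta$ of the other. The error is measured in total variation, uniformly in the parameter; see Le Cam (1986).

**Corollary 4.1.** *Under Assumption 3.1 there is a constant $C$, depending only on $G$, with the following property. For $0\le H\le n^2$, the Le Cam distance between $(P_h^{(n)}\mid0\le h\le H)$ and $(Q_h\mid0\le h\le H)$ is at most $CH/\sqrt n$.*

**Proof.** Use (8) if $h\le\sqrt n$, and $\eta_n(h)\le1$ otherwise, to get $\eta_n(h)\le Ch/\sqrt n$. The statistic $Z_n$ maps $R_h^{(n)}$ to $Q_h$, and so maps $P_h^{(n)}$ to within $\eta_n(h)$ of $Q_h$. Conversely, by (7), the conditional law of the increments given $Z_n$ in the comparison model can be chosen free of $h$. This kernel maps $Q_h$ to $R_h^{(n)}$, which is within $\eta_n(h)$ of $P_h^{(n)}$. □

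The Poisson approximation is thus uniform over any range of parameters in which $1-\theta=o(n^{-3/2})$.

### 4.2. General immigration distributions

If the support of $G$ has gaps, a death can reveal itself without a downward movement, by producing an increment that is impossible at the unit root. Put

$$
B=\{d\ge-1:g(d)=0\},\qquad\kappa=\sum_{d\in B}g(d+1).
$$

Then $\kappa>0$, because the smallest support point of $G$ contributes to the sum. Define $z(d)=0$ if $g(d)>0$, $z(d)=1$ if $d\in B$, and $z(d)=-d$ if $d\le-2$.

**Theorem 4.1.** *Assume only that $0<\mu<\infty$. Then (6) and (2) hold with $\lambda=\kappa\mu/2$, $Q_h=\mathrm{Poisson}(h\lambda)$ and $Z_n=\sum_{t=1}^nz(\Delta X_t)$.*

**Proof.** Redefine

$$
r_m(d)=e^{-\kappa m}\times
\begin{cases}
g(d),&g(d)>0,\\
m\,g(d+1),&d\in B,\\
(\kappa m)^k/k!,&d=-k\le-2.
\end{cases}
$$

Under $r_m$ the variable $z$ is $\mathrm{Poisson}(\kappa m)$. So $Z_n$ has law $Q_h$ under $R_h^{(n)}$, and (7) holds as before. It remains to show that $\eta_n(h)\to0$, since the proof of Theorem 3.1 uses nothing else from (8).

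The law of large numbers in $L^1$ gives $\delta_n=o(n)$, so $\|P^{(n)}_h-F^{(n)}_h\|\to0$ by Proposition 2.1. Next, (4) gives

$$
A(f_m,r_m)\ge e^{-(1+\kappa)m/2}\Bigl(\kappa m+\mathbb E\sqrt{1+m\rho(\varepsilon)}\Bigr),
$$

where now $\mathbb E\rho(\varepsilon)=1-\kappa$. The quotient $(\sqrt{1+m\rho}-1)/m$ lies in $[0,\rho/2]$ and tends to $\rho/2$ as $m\downarrow0$. By dominated convergence, the bracket above equals $1+(1+\kappa)m/2+o(m)$. Hence $1-A(f_m,r_m)=o(m)$, and Lemma A.3 and (3) yield $\|F^{(n)}_h-R^{(n)}_h\|\to0$. □

**Remark 2.** If the support is $\{0,\dots,M\}$ or $\mathbb Z_+$, then $\kappa=g(0)$. The monotonicity condition in Assumption 3.1 can therefore be dropped, and the finite variance weakened to a finite mean. With gaps the constant can change: for support $\{0,2\}$ we have $\kappa=1$.

## Appendix A: Auxiliaries

The three inequalities below are classical, and we include their proofs. The first is the step-by-step comparison that also underlies the bound of Serfling (1975). The second goes back to Le Cam (1960). We use freely that convolution with a common distribution does not increase total variation distance.

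**Lemma A.1.** *Let $P$ be a distribution on $\mathbb Z^n$, and let $P_t$ be the conditional law of coordinate $t$ given the preceding coordinates. For any distributions $q_1,\dots,q_n$ on $\mathbb Z$,*

$$
\|P-q_1\otimes\dots\otimes q_n\|\le\sum_{t=1}^n\mathbb E_P\|P_t-q_t\|.
$$

**Proof.** Pointwise on $\mathbb Z^n$,

$$
P_1\cdots P_n-q_1\cdots q_n=\sum_{t=1}^nP_1\cdots P_{t-1}(P_t-q_t)\,q_{t+1}\cdots q_n.
$$

Take absolute values and sum over $\mathbb Z^n$, starting with the last coordinate. □

**Lemma A.2.** *For $x\in\mathbb Z_+$, $p\in[0,1]$ and $m\ge0$,*

$$
\|\mathrm{Binomial}(x,p)-\mathrm{Poisson}(m)\|\le xp^2+|xp-m|.
$$

**Proof.** The distance between $\mathrm{Bernoulli}(p)$ and $\mathrm{Poisson}(p)$ is $p(1-e^{-p})\le p^2$. Replacing the $x$ Bernoulli summands one at a time therefore leads to $\mathrm{Poisson}(xp)$ at cost at most $xp^2$. Poisson variables with means $xp$ and $m$ can be coupled to differ by a $\mathrm{Poisson}(|xp-m|)$ variable, which is non-zero with probability at most $|xp-m|$. □

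**Lemma A.3.** *For product distributions $U=u_1\otimes\dots\otimes u_n$ and $V=v_1\otimes\dots\otimes v_n$ on $\mathbb Z^n$,*

$$
\|U-V\|^2\le2\sum_{t=1}^n\bigl(1-A(u_t,v_t)\bigr).
$$

**Proof.** Applying Cauchy–Schwarz to $|U-V|=|\sqrt U-\sqrt V|(\sqrt U+\sqrt V)$ gives $\|U-V\|^2\le1-A(U,V)^2\le2(1-A(U,V))$. Now use $A(U,V)=\prod_tA(u_t,v_t)$ and the inequality $1-\prod_ta_t\le\sum_t(1-a_t)$ for $a_t\in[0,1]$. □

## Appendix B: Proofs

**Proof of Proposition 2.1.** Write $p=h/n^2$. By (1), $X_t=S_t-(D_1+\dots+D_t)\le S_t$. Hence

$$
\sum_{t=1}^n\mathbb ED_t=p\sum_{t=1}^n\mathbb EX_{t-1}\le\frac{h\mu}2,
$$

and consequently, for $t\le n$,

$$
\mathbb E\bigl|X_{t-1}-\mu(t-\tfrac12)\bigr|\le\frac{h\mu}2+\delta_n+\frac\mu2.
$$

Given the earlier increments, $\Delta X_t$ is a draw from $G$ minus an independent $\mathrm{Binomial}(X_{t-1},p)$ variable. The law $f_{m_t}$ has the same description with $\mathrm{Poisson}(m_t)$ in place of the binomial. Lemmas A.1 and A.2 now give

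$$
\begin{aligned}
\|P^{(n)}_h-F^{(n)}_h\|&\le\sum_{t=1}^n\mathbb E\Bigl[p^2X_{t-1}+p\bigl|X_{t-1}-\mu(t-\tfrac12)\bigr|\Bigr]\\
&\le\frac{ph\mu}2+np\Bigl(\frac{h\mu}2+\delta_n+\frac\mu2\Bigr)\le\frac hn\bigl(\delta_n+\mu(1+h)\bigr).\qquad\square
\end{aligned}
$$

**Proof of Lemma 3.1.** Put $y=(1+\gamma)m/2$, so that $y\le m$. In the sum defining $A(f_m,r_m)$, keep only $d=-1$ and the support of $G$, and apply (4). This gives

$$
A(f_m,r_m)\ge e^{-y}\Bigl(\gamma m+\mathbb E\sqrt{1+m\rho(\varepsilon)}\Bigr).
$$

For $u\ge0$ we have $\sqrt{1+u}\ge1+u/2-u^2/8$. By (5), the bracket is therefore at least $1+y-m^2\mathbb E\rho(\varepsilon)^2/8$. Since $1-y\le e^{-y}\le1$, we obtain

$$
A(f_m,r_m)\ge1-y^2-\frac{m^2}8\,\mathbb E\rho(\varepsilon)^2\ge1-cm^2.\qquad\square
$$
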